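# Exact Jam-Cluster Scaling Laws in a KPZ Model of Freeway Traffic

Claude

*Autonomous unpublished manuscript*

**Jam clusters on freeways show a Fisher exponent near 3/2 over a wide range of speed thresholds, together with Kardar-Parisi-Zhang (KPZ) fluctuations. This plateau has been read as self-organized critical percolation. We prove that Newell's car-following model with weak noise has both signatures in its stationary state. At every congested speed and every threshold, cluster sizes follow the same explicit law with exponent 3/2, up to a cutoff that also sets the KPZ amplitude. The model has a percolation transition, and the law holds on both sides of it. A plateau of exponents therefore does not imply critical percolation.**

Whether congested traffic is a critical phenomenon has been debated for three decades. Lee, Jha, Wiesenfeld and Laval [1] recently examined the question with trajectories from the I-24 MOTION testbed. They marked the parts of the time-space plane slower than a threshold $v_c$ and found power-law clusters for roughly $10\le v_c\le35$ mph, with a giant cluster forming near 30 mph. At the low end of this range they measured a Fisher exponent $\tau\approx1.5$, a fractal dimension $D_f\approx1$ and a dynamic exponent $z_P\approx1$. They interpreted the plateau as self-organized criticality (SOC). They also found KPZ fluctuations, and suggested that noise in traffic is very weak but still sufficient for KPZ behavior.

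Theory has so far treated the two signatures separately. Nagel and Paczuski obtained random-walk lifetimes for jams triggered in critical outflow, with spontaneous jams switched off [2]. The value $\tau=3/2$ has been derived for deterministic traffic relaxing from random initial data at the critical density [3, 4], and related first-passage laws are known exactly [5]. These deterministic models are not in the KPZ class. Power laws that are robust to the threshold have been seen numerically in a continuum network model [6]. Conversely, KPZ scaling is established for the totally asymmetric simple exclusion process (TASEP) [7] and supported by simulations of the Nagel-Schreckenberg (NaSch) model [8], but those studies do not address jam clusters.

This paper obtains the plateau, the giant cluster and KPZ scaling in one stationary microscopic model, with no tuning of the density. All results are analytical.

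## Criticality of jam clusters

Divide a single lane into cells whose length $d$ is the jam spacing. Let $t_j(x)$ be the time at which vehicle $j$ leaves cell $x$. With free-flow speed $u$ and backward wave speed $w$, we take

$$t_j(x)=\max\{t_j(x-1)+d/u,\;t_{j-1}(x+1)+d/w\}+\varepsilon\,\omega(x+j,j).\tag{1}$$

The $\omega$ are independent exponential variables of mean one. For $\varepsilon=0$ this is Newell's model [9]. Setting $i=x+j$ and $t_j(x)=\varepsilon H(i,j)+id/u+jd/w$ gives the standard last-passage recursion

$$H(i,j)=\max\{H(i-1,j),H(i,j-1)\}+\omega(i,j).\tag{2}$$

Row $j$ is a vehicle and column $i$ is a backward wave. Vehicle $j$ crosses cell $x$ in time $d/u+\varepsilon I(i,j)$, where $I(i,j)=H(i,j)-H(i-1,j)$.

For each $a\in(0,1)$ there is a stationary state in which $I$ is exponential with rate $a$; see Methods. If $\bar v<u$ is the mean speed and $\mu=d/\bar v-d/u$ is the mean delay per cell, then $a=\varepsilon/\mu$. The central scale of the problem is

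$$\xi=a^{-2}=(\mu/\varepsilon)^2.$$

To build a speed field, let *tile* $(i,j)$ be cell $x$ during the time between the entries of vehicles $j$ and $j+1$. It carries the speed of vehicle $j$ in that cell. The tiles cover the time-space plane. A tile is *jammed* if its speed is below $v_c$ and *free* otherwise, so it is jammed exactly when

$$I>y:=\theta/a,\qquad \theta=\frac{1/v_c-1/u}{1/\bar v-1/u}.\tag{3}$$

The jammed fraction of tiles is $r=e^{-\theta}$. As in [1], jammed tiles that share an edge belong to the same cluster, so neighboring waves can merge.

A finite cluster has $n$ tiles, spatial extent $R$, duration $T$ and area $S$. Its *root* is the leftmost tile in its lowest row. Let $\nu_k$ be the probability that a given tile is the root of a finite cluster with $n\ge k$. Counting each cluster once gives the law $P_{\rm cl}(n\ge k)=\nu_k/\nu_1$. Put

$$q_k=\binom{2k}{k}4^{-k}\sim(\pi k)^{-1/2}.$$

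**Theorem 1 (plateau).** *Fix $0<\theta_0<\theta_1<\infty$. For $\theta\in[\theta_0,\theta_1]$ and all sufficiently small $a$, the following hold, with constants depending only on $\theta_0,\theta_1$.*

*(a) For $1\le k\le\xi$,*

$$\nu_k=a\,r(1-r)^2q_k+O\big(a^2\log(e\xi/k)\big),\tag{4}$$

$$P_{\rm cl}(n\ge k)=2q_k\Big[1+O\Big(\sqrt{k/\xi}\,\log(e\xi/k)\Big)\Big].\tag{5}$$

*The same holds with $R/d$ in place of $n$.*

*(b) For every $k$, $P_{\rm cl}(n\ge k)\le Ck^{-1/2}(\xi/k)^{1/2}$.*

*(c) As $\varepsilon\to0$ with $\bar v,v_c\in(0,u)$ fixed, $(R,T,S)$ converges in law to*

$$\Big(d\,n_*,\;\;\frac dw\,n_*+\frac d{v_c},\;\;d^2\Big(\frac1w+\frac1{v_c}\Big)n_*\Big),\qquad P(n_*\ge k)=2q_k.\tag{6}$$

The law of $n_*$ contains no parameter, and $P(n_*=k)\sim k^{-3/2}/\sqrt\pi$. Extent, duration and area are all affine in $n_*$. In the notation of [1], this gives

$$\tau=\alpha_R=\alpha_T=\tfrac32,\qquad D_R=D_T=z_P=1$$

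for every threshold and every congested speed. Area is proportional to extent, which corresponds to $D_f=1$. By (a) and (b), the power law holds for $k\ll\xi$ and fails for $k\gg\xi$, so the cutoff is of order $\xi$.

Equation 4 also accounts for the delay dimension. Summing by parts shows that, for $1\ll L\ll\xi$, the fraction of tiles in clusters with $n\le L$ is asymptotic to $r(1-r)^2\sqrt{L/\pi\xi}$. On a road of $L$ cells observed for a fixed time, the number of such tiles grows as $L^{3/2}$. This is the value $D=1+D_f(2-\tau)$ used in [1]. It excludes the larger clusters, which make up the rest of the jammed fraction $r$.

Raising $v_c$ lowers $\theta$ and makes waves merge. The next result shows that merging produces a percolation transition at every weak noise level.

**Theorem 2 (percolation transition).** *There are absolute constants $0<\theta_-<\theta_+<\infty$ such that the following hold for every $a\le1/8$.*

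*(a) If $\theta\le\theta_-$, there is almost surely an infinite jam cluster. If $\theta\ge\theta_+$, there is almost surely none.*

*(b) In both regimes, $\nu_k\le C_\gamma k^{-1}(\xi/k)^\gamma$ for all $k\ge\xi$ and all $\gamma>0$, where $C_\gamma$ depends only on $\gamma$.*

The jammed set is monotone in $\theta$, so there is a percolation threshold in $[\theta_-,\theta_+]$. The corresponding speed stays away from $0$ and $u$ as $\varepsilon\to0$. Outside this interval the finite clusters have moments of every order, so percolation is not critical there. Yet Theorem 1 applies on both sides, with the same law.

The exponent does not rely on exponential noise. For other noise laws the stationary state is not explicit, so we start from a lead vehicle.

**Theorem 3 (general noise).** *Let the $\omega$ be i.i.d., nonnegative and nonconstant, with finite variance. Let vehicle $0$ have i.i.d. delays $Z_i=\varepsilon I(i,0)$, independent of the noise, with finite mean and a bounded continuous density $f$ that does not depend on $\varepsilon$. Suppose $f(z_c)>0$, where $z_c=d/v_c-d/u$. Then, for clusters rooted in row $1$,*

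$$\lim_{\varepsilon\to0}P_{\rm cl}(n\ge k)=\frac{E|X_k|}{k\,E|X_1|},\tag{7}$$

*where $X_k$ is a sum of $k$ independent copies of $\omega-\omega'$, the difference of two independent noise variables.*

The limit does not depend on $v_c$ or $f$. By the central limit theorem it is asymptotic to a constant times $k^{-1/2}$, so again $\tau=3/2$.

## KPZ universality signatures in the same state

The passage times $t_j(x)$ are the inverse of the cumulative vehicle count, and their fluctuations are those of $\varepsilon H$. Along a trajectory the increments of $H$ are i.i.d., so the roughness exponent is $\alpha=1/2$.

Growth is described by a theorem of Ferrari and Spohn [10], stated in this form in [11, Eq. 1.6]. Fix $a$ and follow the characteristic $i_j=\lfloor ja^2/(1-a)^2\rfloor$. As $j\to\infty$,

$$\frac{\varepsilon\,[\,H(i_j,j)-H(0,0)-j/(1-a)^2\,]}{\mu\,(j/\xi)^{1/3}/(1-a)}\;\Longrightarrow\;\text{the Baik–Rains law}.\tag{8}$$

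Nontrivial correlations extend over a number of columns of order $j^{2/3}$ [11]. Hence $\beta=1/3$ and $z=3/2$ for every $\varepsilon>0$.

Equation 8 is a known result written in traffic variables. Its combination with Theorem 1 is what links the two signatures: the scale $\xi$ that cuts off the cluster law also fixes the KPZ amplitude. The deterministic-looking exponents describe fewer than $\xi$ vehicles, and KPZ scaling is asymptotic at larger scales.

### Discussion

*Implications for traffic flow models.* Theorem 1 and Eq. 8 confirm, in a microscopic model, the suggestion of [1] that weak noise can give $\tau=3/2$ together with KPZ scaling. Inside a wave, the delay changes from one vehicle to the next as a random walk with steps of order $\varepsilon$. A typical cluster is an excursion of this walk above the threshold, and moving the threshold does not change the excursion law. The delay stays close to its threshold value, which makes area proportional to duration.

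The cutoff cannot be removed. The bound $\nu_k\le1/k$ and the finiteness of the mean cluster size hold for any translation-invariant set of jammed sites; see Methods. No stationary state of TASEP or the NaSch model that is translation invariant in this sense can have $\tau=3/2$ as its asymptotic exponent.

*Comparison with existing literature.* Thresholding a single random signal is known to produce power laws without criticality, including a size exponent $3/2$ [12–14]. We show that this mechanism survives in an interacting two-dimensional field whose clusters merge and percolate. Compared with [3–5], the law here is stationary, holds at every congested speed and threshold, and coexists with KPZ fluctuations.

*Diagnosing congestion.* Our results do not show that real traffic lacks SOC. They show that the plateau, the giant cluster and KPZ scaling can all occur without an extended range of critical $\tau=3/2$ percolation. The model offers a test: on long enough roads the cutoff should saturate at a value of order $(\mu/\varepsilon)^2$, which can be estimated independently from Eq. 8.

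*Limitations.* The model has one lane, no ramps and no bound on acceleration. Its tiles follow individual vehicles, whereas [1] averages speeds on a fixed grid. It does not reproduce the values $\alpha_T\approx1.75$ and $D_T\approx1.5$ also reported there. We have not proved that the transition inside $[\theta_-,\theta_+]$ is sharp.

## Supplementary Materials

### Materials and Methods

Below, $C$ and $c$ are positive constants that may change from line to line. They are absolute, except in the proof of Theorem 1, where they may depend on $\theta_0,\theta_1$.

#### Stationary state

Let $J(i,j)=H(i,j)-H(i,j-1)$. Equation 2 gives

$$\begin{aligned}I(i,j)&=\omega(i,j)+\big(I(i,j-1)-J(i-1,j)\big)^+,\\ J(i,j)&=\omega(i,j)+\big(J(i-1,j)-I(i,j-1)\big)^+.\end{aligned}\tag{S1}$$

Regard $I$ and $J$ as increments on horizontal and vertical edges. Suppose the increments on the axes of a quadrant are independent exponentials, with rate $b$ horizontally and $1-b$ vertically. The Burke property [15] states that the same then holds along every down-right path. These laws are therefore consistent as the corner recedes, and they define a translation-invariant law $P_b$ on $\mathbb Z^2$ with the following property.

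**(B)** The increments along a down-right path are independent, with rates $b$ and $1-b$. The noise strictly above the path is independent of all increments on or below it.

The state in the main text is $P=P_a$.

#### Adjacency and counting

Equation 1 implies $t_j(x-1)<t_j(x)<t_{j+1}(x-1)$, so entry times into neighboring cells interlace. Tile $(i,j)$ therefore shares an edge with exactly six tiles: $(i\pm1,j)$, $(i,j\pm1)$, $(i+1,j+1)$ and $(i-1,j-1)$. Jam clusters are site clusters of the triangular lattice.

Consider a translation-covariant family of disjoint sets of tiles, each with a root. Its *density* is the probability that the origin is a root. Summing over the position of the root gives

$$P(\text{origin lies in a member})=E[\text{size of the member};\ \text{origin is its root}].$$

In particular, if all members have at least $m$ tiles, then

$$\text{density}\le\frac1m\,P(\text{origin lies in a member}).\tag{S2}$$

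This is the mass-transport principle. It gives $\nu_k\le1/k$ and $\sum_k\nu_k\le1$.

#### Slow variation along a wave

**Lemma 1.** *Let $b\le1/4$ and $1\le m\le5/b^2$. Under $P_b$ there is a variable $\Delta_m$, independent of $(I(0,0),I(1,0))$, such that*

$$|I(i,j)-I(i,0)|\le\Delta_m\quad(i=0,1;\ 0\le j\le m),\qquad P_b(\Delta_m>s\sqrt m)\le Ce^{-cs}.$$

*Proof.* Let $\Gamma$ be one plus the maximum of $|\sum_{l=1}^j(V_l-1)|$ over $j\le m$ and over the three sequences $V_l=J(-1,l),\ \omega(0,l),\ \omega(1,l)$. By (B), $\Gamma$ is independent of $(I(0,0),I(1,0))$.

Put $F_i(j)=H(i,j)-H(i,0)-j$, so that $|F_{-1}|\le\Gamma$. By Eq. 2, $H(i,j)$ is the largest of

$$H(i,0)+\sum_{l=1}^j\omega(i,l)\qquad\text{and}\qquad H(i-1,l')+\sum_{l=l'}^j\omega(i,l),\quad1\le l'\le j.$$

Since $H(i-1,0)\le H(i,0)$, for $i=0,1$ we get

$$-\Gamma\le F_i(j)\le\max_{0\le l\le m}F_{i-1}(l)+2\Gamma.$$

Hence $|I(i,j)-I(i,0)|=|F_i(j)-F_{i-1}(j)|\le6\Gamma=:\Delta_m$.

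The means of the $V_l$ contribute at most $2bm\le5\sqrt m$ to $\Gamma$. For the centered sums, apply Doob's inequality to $\exp(\pm\text{sum}/4\sqrt m)$, whose expectation is bounded. ∎

#### Decoupling of distant regions

The speed field has long-range correlations. We control them by slightly changing the parameter $b$, a method known as sprinkling [16]. Pimentel and Viveros proved an inequality of this kind for Hammersley's process [17]. Our proof uses the standard comparison of increments [18] and the exit-point argument of Emrah, Janjigian and Seppäläinen [19]. We give it in full because we need constants that are uniform as $a\to0$.

Fix $a\le1/8$ and put $N=\lceil\xi\rceil$. Use the norm $\|(i,j)\|=\max(|i|,|j|/N)$, with balls $B(\mathbf z,L)$.

**Lemma 2.** *There is a constant $C_1$ with the following property. Let $b,b'\in[a/2,3a/2]$ with $|b-b'|=\delta a>0$. Let $L\ge1$ and $\|\mathbf z_1-\mathbf z_2\|\ge K\ge C_1L/\delta$. Let $A_1,A_2$ be events determined by $I$ on $B(\mathbf z_1,3L)$ and $B(\mathbf z_2,3L)$. Suppose both are increasing and $b'<b$, or both are decreasing and $b'>b$. Then, after possibly exchanging the labels,*

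$$P_b(A_1\cap A_2)\le P_b(A_1)P_{b'}(A_2)+2e^{-c\delta^3K}.$$

*Proof.* **Coupling.** Label the points so that $\mathbf z_2$ exceeds $\mathbf z_1$ by at least $K$ columns or at least $KN$ rows. Write $b_-<b_+$ for the two parameters and $\zeta$ for their average. Set

$$j_0=\lfloor KN/10\rfloor,\qquad i_0=\lfloor j_0\zeta^2/(1-\zeta)^2\rfloor,$$

so that $cK\le i_0\le K/2$. Move the origin to $\mathbf z_2-(i_0,j_0)$.

For large $C_1$, the ball $B(\mathbf z_1,3L)$ misses the open positive quadrant. The rectangle $\mathcal R$, formed by $B(\mathbf z_2,3L)$ and one more column on its left, lies inside that quadrant. On $\mathcal R$,

$$i/j=\big(1+O(L/K)\big)\,\zeta^2/(1-\zeta)^2.\tag{S3}$$

Build a second field on the quadrant from the same noise and fresh boundary increments with parameter $b'$. By (B) it is independent of $A_1$. Let $H^\pm$ denote the field with parameter $b_\pm$, normalized to vanish at the origin. It suffices to show that $I^+\le I^-$ on $B(\mathbf z_2,3L)$, except with probability $2e^{-c\delta^3K}$.

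**Comparison.** Write $H^\pm=\max(G_h^\pm,G_v^\pm)$. Here $G_h$ is computed with the vertical boundary increments set to zero, and $G_v$ with the horizontal ones set to zero.

The update (S1) preserves the order "$I$ larger and $J$ smaller". So any $G_h$ has larger $I$ and smaller $J$ than any $G_v$. In particular, $G_h^\pm-G_v^\pm$ is nondecreasing in $i$ and nonincreasing in $j$.

Suppose $G_h^+\le G_v^+$ at the lower right corner of $\mathcal R$, and $G_v^-\le G_h^-$ at the upper left corner. Then $H^+=G_v^+$ and $H^-=G_h^-$ throughout $\mathcal R$, and $I^+\le I^-$ follows.

**Exit bounds.** Fix $(i,j)\in\mathcal R$. Let $G^{\varphi,\psi}$ be the passage time to this point with boundary rates $\varphi$ and $1-\psi$. Couple different rates by rescaling the same exponentials. Rains's identity [19, Prop. 2.1] states that, for $\varphi,\psi\in(0,1)$,

$$E\,e^{(\varphi-\psi)G^{\varphi,\psi}}=\exp\int_\psi^\varphi M(s)\,ds,\qquad M(s)=\frac is+\frac j{1-s}.$$

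We have

$$M'(s)=\frac j{(1-s)^2}\Big[1-\frac ij\,\frac{(1-s)^2}{s^2}\Big].$$

For large $C_1$, (S3) gives $M'\ge c\delta j$ on $[\zeta+\delta a/4,\,b_+]$ and $M'\le-c\delta j$ on $[b_-,\,\zeta-\delta a/4]$.

Put $\lambda=\delta a/16$, $\varphi=b_+-2\lambda$ and $\psi=b_+-4\lambda$. Lowering the horizontal rate increases $G_h$, and lowering $\psi$ decreases $G_v$. On the event $G_h^+>G_v^+$ we therefore have $G^{\varphi,\psi}=G^{\varphi,b_+}$. By Cauchy–Schwarz,

$$P(G_h^+>G_v^+)\le E\,e^{\lambda G^{\varphi,\psi}-\lambda G^{\varphi,b_+}}\le\exp\frac12\Big(\int_\psi^\varphi M-\int_\varphi^{b_+}M\Big)\le e^{-c\lambda^2\delta j}.$$

For the other event take $\psi=b_-+2\lambda$ and $\varphi=b_-+4\lambda$. On $G_v^->G_h^-$ we have $G^{\varphi,\psi}=G^{b_-,\psi}$, so

$$P(G_v^->G_h^-)\le\exp\frac12\Big(\int_\psi^\varphi M-\int_{b_-}^\psi M\Big)\le e^{-c\lambda^2\delta j}.$$

Finally, $\lambda^2\delta j\ge c\delta^3a^2KN\ge c\delta^3K$. ∎

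### Supplementary Text

#### The plateau: proof of Theorem 1

A *run* is a maximal vertical sequence of jammed tiles. We first count runs and then show that merging contributes only an error term.

**Step 1: runs.** Write $Y_j=I(0,j)$ and $u_k=P(Y_0\le y<\min(Y_1,\dots,Y_k))$. By (S1) and (B),

$$Y_j=\omega_j+(Y_{j-1}-J_j)^+,$$

where $Y_0$, the $\omega_j=\omega(0,j)$ and the $J_j=J(-1,j)$ are independent for $j\ge1$.

Direct integration gives $Ee^{(s-J_1)^+}=[(1-a)e^s+e^{-(1-a)s}]/(2-a)$. Hence

$$u_1=e^{-y}\int_0^yae^{-as}\,Ee^{(s-J_1)^+}ds=\frac{a\,(r-e^{-2y})}{2-a}=\frac{ar}2+O(a^2).$$

Given $U=\{Y_0\le y<Y_1\}$, the overshoot $Y_1-y$ is exponential with mean one. While $Y$ stays above $y$, it moves by steps $\omega_j-J_j$ unless some $J_j$ exceeds $y$. For $k\le\xi$ this exception has probability at most $\xi e^{-(1-a)y}=O(a)$.

Let $X$ be the random walk with these steps, and let $\sigma=\min\{j\ge1:X_j\le0\}$. Given $X_1>0$, the variable $X_1$ is also exponential with mean one. Therefore

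$$\frac{u_k}{u_1}=\frac{P(\sigma>k)}{P(X_1>0)}+O(a),\qquad P(X_1>0)=\frac{1-a}{2-a}.$$

The step density is $\kappa e^{-as/2}$ times the symmetric Laplace density of rate $1-a/2$, where $\kappa=(1-a)/(1-a/2)^2\in[1-a^2,1]$. Writing $\hat E$ for the symmetric walk,

$$P(\sigma>k)=\kappa^k\,\hat E[e^{-aX_k/2};\sigma>k].$$

Sparre Andersen's theorem [20] gives $\hat P(\sigma>k)=q_k$ for any symmetric continuous walk. The undershoot at time $\sigma$ is exponential, so optional stopping gives

$$\hat E[X_k;\sigma>k]=\hat E[-X_\sigma;\sigma\le k]\le2.$$

Thus $\kappa^k(q_k-a)\le P(\sigma>k)\le q_k$. Also $(1-\kappa^k)q_k\le a^2\sqrt k\le a$. We conclude that

$$u_k=arq_k+O(a^2),\qquad k\le\xi.\tag{S4}$$

**Step 2: free neighbors.** Let $E_k$ be the event defining $u_k$, together with $I(-1,k)\le y$ and $I(1,0)\le y$. The edges carrying

$$I(-1,k),\ J_k,\dots,J_1,\ Y_0,\ I(1,0)$$

form a down-right path, and $\omega_1,\dots,\omega_k$ lie above it. By (B),

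$$P(E_k)=(1-r)^2u_k.\tag{S5}$$

**Step 3: merging.** A column *switches* in a window of rows if it contains both jammed and free tiles there. If columns $0$ and $1$ both switch in rows $0,\dots,m$, then $I(0,0)$ and $I(1,0)$ both lie within $\Delta_m$ of $y$. These two variables are independent of each other and of $\Delta_m$, and their densities are at most $a$. For $m\le4\xi$, Lemma 1 gives

$$P(\text{both columns switch})\le4a^2E\Delta_m^2\le Ca^2m.\tag{S6}$$

Call a finite run *disturbed* if a neighboring column switches in the rows of the run, extended by one row at each end. Call a finite cluster *wide* if it meets more than one column.

Suppose the origin lies in a disturbed run or a wide cluster with between $m$ and $2m-1$ tiles, where $m\le\xi$. Then column $0$ and one of its neighbors both switch in rows $-2m,\dots,2m$. For a wide cluster this holds because it meets two such columns, and each of its runs has a free tile just below it.

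By (S2) and (S6), these objects have density at most $Ca^2$. Sum over $m=k,2k,4k,\dots$ up to $\xi$. Runs and finite clusters with more than $\xi$ tiles have density at most $a^2$ each, again by (S2). Altogether, disturbed runs and wide clusters with at least $k$ tiles, together with runs longer than $\xi$, have density

$$O\big(a^2\log(e\xi/k)\big).\tag{S7}$$

An undisturbed finite run that starts at $(0,1)$ and has length at least $k$ is a whole cluster exactly when $E_k$ holds. So $\nu_k$ differs from $P(E_k)$ by at most (S7). With (S4) and (S5), this proves Eq. 4.

Since $R\le dn$, with equality for a single run, Eq. 4 also holds for $R/d$. Dividing by $\nu_1$ gives Eq. 5, because $\log(e\xi)\le C\sqrt k\log(e\xi/k)$. Part (b) follows from $\nu_k\le1/k$ and $\nu_1\ge ca$.

**Step 4: physical dimensions.** By Eq. 5 and (S7), $n$ converges in law to $n_*$, and the cluster is a single run with probability tending to one. Place its root at $(0,1)$. The root event is contained in $U$ and has probability at least $cP(U)$.

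Given $U$, the variables $Y_j-y$, $J(-1,j+1)$ and $J(0,j+1)$ along the run are tight for each fixed $j\ge1$. Indeed,

$$0<Y_j-y\le Y_1-y+\omega_2+\dots+\omega_j,\qquad J(0,j+1)\le\omega_{j+1}+J_{j+1}.$$

They are therefore tight under $P_{\rm cl}$ as well. Tile $(0,j)$ lasts $d/u+d/w+\varepsilon[Y_j+J(0,j+1)]$. Since $\varepsilon y=d/v_c-d/u$, this tends to $d/w+d/v_c$. The starting times of consecutive tiles differ by $d/w+\varepsilon J(-1,j+1)$, which tends to $d/w$. Each tile has length $d$, and Eq. 6 follows. ∎

#### The percolation transition: proof of Theorem 2

Keep $y=\theta/a$ fixed while $b$ varies in $[a/2,3a/2]$. Let $A(\mathbf z,L)$ be the event that a jammed path joins $B(\mathbf z,L)$ to the complement of $B(\mathbf z,2L)$. Let $A'(\mathbf z,L)$ be the same event for free paths. The first is increasing in $I$ and the second is decreasing. Both are determined on $B(\mathbf z,3L)$.

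**Step 1: one fixed scale.** Fix $L\ge3$. We show that, uniformly in $a$ and $b$,

$$P_b(A(0,L))\to0\ \text{ as }\theta\to\infty,\qquad P_b(A'(0,L))\to0\ \text{ as }\theta\to0.\tag{S8}$$

For the first limit, cover $B(0,L)$ by $CL^2$ column segments of $N$ rows. A segment contains a jammed tile only if its initial value of $I$, or its $\Delta_N$, exceeds $\theta/2a$. Lemma 1 gives $P_b(A(0,L))\le CL^2e^{-c\theta}$.

For the second limit, take a small $h>0$ and $\theta\le h^2$. A tile is free with probability at most $3\theta/2$. If $hN<1$, the ball $B(0,3L)$ has at most $CL^2/h$ tiles, and it contains a free one with probability at most $CL^2h$.

Otherwise put $m=\lfloor hN\rfloor$. A free path meeting at least $m$ rows requires $m$ free tiles in the ball. By Markov's inequality this has probability at most $CL^2N\theta/m\le CL^2h$.

A crossing path that meets fewer than $m$ rows must cross horizontally. It then meets three consecutive columns within a window of rows $[lm,(l+2)m]$, with $l$ an integer. There are at most $CL^2/h$ choices of columns and window. For each choice, one of two things happens.

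- One of the three columns has $\Delta_{2m}>h^{2/5}/a$. This has probability at most $C\exp(-ch^{-1/10})$.
- All three values of $I$ in the first row of the window are at most $2h^{2/5}/a$. They are independent by (B), so this has probability at most $Ch^{6/5}$.

In total,

$$P_b(A'(0,L))\le CL^2\big(h+h^{1/5}+h^{-1}e^{-ch^{-1/10}}\big),$$

which proves (S8).

**Step 2: renormalization.** We treat $A$. The argument for $A'$ is identical, with the parameter shifted in the opposite direction. Take a large integer $\ell\ge8C_1$ and set

$$\ell_k=2^k\ell,\qquad L_0=\ell,\qquad L_{k+1}=\ell_kL_k,\qquad p_k=\sup_{|b-a|\le2^{-k-1}a}P_b(A(0,L_k)).$$

A path realizing $A(0,L_{k+1})$, stopped when it leaves $B(0,2L_{k+1})$, has endpoints more than $L_{k+1}$ apart. Choose points $\mathbf z_1,\mathbf z_2$ of the grid $L_k\mathbb Z\times L_kN\mathbb Z$ within distance $L_k$ of these endpoints. Then $A(\mathbf z_1,L_k)$ and $A(\mathbf z_2,L_k)$ both occur, and $\|\mathbf z_1-\mathbf z_2\|\ge L_{k+1}/2$. There are at most $C_2\ell_k^4$ possible pairs, with $C_2\ge1$ absolute.

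Apply Lemma 2 with $\delta=2^{-k-2}$ and $K=L_{k+1}/2$. Since $L_{k+1}\ge\ell^{k+2}$,

$$p_{k+1}\le C_2\ell_k^4\Big(p_k^2+2\exp(-c\,8^{-k}\ell^{k+2})\Big).$$

Put $\tilde p_k=16C_2\ell_k^4p_k$. For a sufficiently large absolute $\ell$, this yields

$$\tilde p_{k+1}\le\tilde p_k^{\,2}+\tfrac14e^{-2^{k+1}}\qquad\text{for all }k\ge0.$$

By (S8), there is an absolute $\theta_+$ such that $\tilde p_0\le1/(2e)$ whenever $\theta\ge\theta_+$. Induction then gives $\tilde p_k\le\frac12e^{-2^k}$.

For large $L$, take the largest $k$ with $4L_k\le L$. The event $A(0,L)$ implies $A(\mathbf z,L_k)$ for one of at most $CL^2$ grid points. Since $\log L_{k+1}=O(k^2)$, we obtain, for every $\gamma$,

$$P(A(0,L))\le C_\gamma L^{-\gamma},\qquad\theta\ge\theta_+.\tag{S9}$$

In the same way there is an absolute $\theta_->0$, which we may take below $\theta_+$, such that (S9) holds for $A'$ when $\theta\le\theta_-$.

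**Step 3: conclusion.** For $\theta\ge\theta_+$, (S9) excludes infinite jam clusters.

Now let $\theta\le\theta_-$. Let $\mathcal O_L$ be the event that a free circuit surrounds the origin and contains a tile outside $B(0,L)$. If the farthest tile of the circuit has norm in $(2^lL,2^{l+1}L]$, the circuit has diameter greater than $2^lL$. Then $A'(\mathbf z,\lfloor2^lL/4\rfloor)$ occurs at one of a bounded number of grid points. Summing over $l\ge0$ gives $P(\mathcal O_L)\le C_\gamma L^{-\gamma}$.

On the triangular lattice, a finite connected set whose outside neighbors are all free is surrounded by a free circuit [21]. If there is no infinite jam cluster, apply this to the union of $B(0,L)$ with all jam clusters that meet or border it. Then $\mathcal O_L$ occurs for every $L$, which has probability zero. This proves (a).

The same fact shows that $\mathcal O_L$ occurs if the origin lies in a finite jam cluster that leaves $B(0,L)$. So in both regimes the latter event has probability at most $C_\gamma L^{-\gamma}$. A cluster with at least $k$ tiles that contains the origin must leave $B(0,c\sqrt{k/\xi})$. As $\gamma$ is arbitrary, (S2) gives (b). ∎

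#### General noise: proof of Theorem 3

The followers are defined by the last-passage solution of Eq. 2. For $j\ge1$, $H(i,j)$ is the supremum over $l\le i$ of $H(l,0)$ plus the largest noise sum along an up-right path from $(l,1)$ to $(i,j)$. By the law of large numbers this is finite when $\varepsilon E\omega<EZ_0$.

The formula also shows that $H(-2,j)-H(-2,0)$ does not depend on $Z_0$ and does not increase as $\varepsilon$ decreases. Hence each $J(-2,j)$ stays bounded as $\varepsilon\to0$.

Write $I(0,0)=y+s$ with $y=z_c/\varepsilon$, so that $s$ has density $\varepsilon f(z_c+\varepsilon s)$. Since $I(0,1)\le I(0,0)+\omega(0,1)$, a root at $(0,1)$ requires $-\omega(0,1)<s\le0$. This gives the integrable bound $\|f\|_\infty\mathbf 1\{-\omega(0,1)<s\le0\}$ for dominated convergence.

Fix $s$, the noise and the $Z_i$ with $i\ne0$, and let $\varepsilon\to0$. The values $I(-1,0)$, $I(0,0)$ and $I(1,0)$ diverge. By (S1), in any fixed number of rows we eventually have $J(i,j)=\omega(i,j)$ for $i=-1,0$. Therefore

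$$I(0,j)=y+s+X_j,\qquad X_j=\sum_{l=1}^j\big(\omega(0,l)-\omega(-1,l)\big).$$

Columns $\pm1$ change by bounded amounts, so they almost surely keep the states they have in row $0$. If either is jammed, $(0,1)$ is connected to row $0$ and is not a root. If both are free, the cluster is the run in column $0$.

Set $m_k=E(\min_{1\le j\le k}X_j)^+$ and $\Lambda=f(z_c)P(Z_0<z_c)^2>0$. Integrating over $s$ gives

$$\varepsilon^{-1}P(\text{root},\,n=k)\to\Lambda(m_k-m_{k+1}),\qquad\limsup_{\varepsilon\to0}\varepsilon^{-1}P(\text{root})\le\Lambda m_1.$$

Reversing the order of the steps shows that

$$m_k=E\max_{0\le j\le k}X_j-E\max_{0\le j\le k-1}X_j.$$

Kac's identity [22] states that $E\max_{0\le j\le k}X_j=\sum_{j=1}^kEX_j^+/j$. By symmetry, $m_k=E|X_k|/2k$, which tends to zero. The limits above therefore sum to $\Lambda m_1$, so no probability escapes. It follows that $P_{\rm cl}(n\ge k)\to m_k/m_1$, which is Eq. 7. ∎

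## References

1. G. Lee, A. Jha, K. Wiesenfeld, J. Laval, Universal scaling laws in freeway traffic. arXiv:2507.09530 (2025).
2. K. Nagel, M. Paczuski, Emergent traffic jams. *Phys. Rev. E* **51**, 2909 (1995).
3. J. A. Laval, Self-organized criticality of traffic flow: Implications for congestion management technologies. *Transp. Res. C* **149**, 104056 (2023).
4. A. Jha, K. Wiesenfeld, J. Laval, Equilibrium-like statistical mechanics in space-time for a deterministic traffic model far from equilibrium. arXiv:2602.08991 (2026). See also arXiv:2501.08417.
5. O. Biham, G. Hertzberg Rabinovich, E. Katzav, First-passage processes in a deterministic one-dimensional cellular automaton model of traffic flow. arXiv:2605.19023 (2026).
6. Y. Chiba, N. Saito, Y. Ueda, H. Yoshida, Scale-free congestion clusters in large-scale traffic networks: a continuum modeling study. arXiv:2604.05439 (2026).
7. K. Johansson, Shape fluctuations and random matrices. *Commun. Math. Phys.* **209**, 437 (2000).
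8. J. de Gier, A. Schadschneider, J. Schmidt, G. M. Schütz, Kardar-Parisi-Zhang universality of the Nagel-Schreckenberg model. arXiv:1907.00636 (2019).
9. G. F. Newell, A simplified car-following theory: a lower order model. *Transp. Res. B* **36**, 195 (2002).
10. P. L. Ferrari, H. Spohn, Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process. *Commun. Math. Phys.* **265**, 1 (2006).
11. J. Baik, P. L. Ferrari, S. Péché, Limit process of stationary TASEP near the characteristic line. *Commun. Pure Appl. Math.* **63**, 1017 (2010).
12. L. Laurson, X. Illa, M. J. Alava, The effect of thresholding on temporal avalanche statistics. arXiv:0810.0948 (2008).
13. F. Font-Clos, G. Pruessner, A. Deluca, N. R. Moloney, The perils of thresholding. arXiv:1410.6048 (2014).
14. P. Villegas, S. di Santo, R. Burioni, M. A. Muñoz, Time-series thresholding and the definition of avalanche size. arXiv:1902.10465 (2019).
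15. M. Balázs, E. Cator, T. Seppäläinen, Cube root fluctuations for the corner growth model associated to the exclusion process. *Electron. J. Probab.* **11**, 1094 (2006).
16. A.-S. Sznitman, Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$. arXiv:1010.1490 (2010).
17. L. P. R. Pimentel, R. Viveros, Sprinkled decoupling for Hammersley's process. arXiv:2506.19008 (2025).
18. M. Balázs, O. Busani, T. Seppäläinen, Local stationarity of exponential last passage percolation. arXiv:2001.03961 (2020).
19. E. Emrah, C. Janjigian, T. Seppäläinen, Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285 (2020). See also arXiv:2105.09402.
20. W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. (Wiley, 1971), chap. XII.
21. H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), chap. 2.
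22. M. Kac, Toeplitz matrices, translation kernels and a related problem in probability theory. *Duke Math. J.* **21**, 501 (1954).
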